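\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}\def\cN{\mathcal{N}}
\def\ca{\mathsf{a}}\def\cb{\mathsf{b}}\def\cy{\mathsf{y}}\def\cz{\mathsf{z}}
\def\Add{\mathrm{Add}}

\begin{document}
\title{\bf All irreducible state-spaces of a stochastic reaction network: classification and matching size bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary distributions of a stochastic reaction network are supported on its irreducible state-spaces, that is, its closed communication classes. Gupta and Khammash identified these sets under several structural hypotheses. We give an explicit, computable description without those hypotheses. For $d$ species and stoichiometric coefficients at most $m$, its constants are at most $(3dm)^{2^{O(d)}d^{d/2}}$, which improves the bound available from Petri net theory. We then show that an exponent $d^{\Theta(d)}$ is unavoidable. There are bimolecular networks without conservation relations that have exactly one irreducible state-space, every state of which contains at least $2^{d^{cd}}$ molecules, where $c>0$ is a constant. Finally, we show that memory $d^{\Theta(d)}$ is necessary and sufficient for counting the irreducible state-spaces, and for deciding their existence or uniqueness.
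\end{abstract}

\section{Introduction}

A reaction network with small molecular counts is usually modeled by a continuous-time Markov chain on $\N_0^d$. There are $d$ species and $K$ reactions
\[
\sum_{i=1}^d\nu_{ik}\mathbf S_i\longrightarrow\sum_{i=1}^d\rho_{ik}\mathbf S_i,\qquad k=1,\dots,K.
\]
Reaction $k$ fires at rate $\lambda_k(x)$ and moves the state $x$ by $\zeta_k=\rho_k-\nu_k$. A chain started at $x_0$ stays in the compatibility class
\[
\cE_0=\big(x_0+\mathrm{span}(\zeta_1,\dots,\zeta_K)\big)\cap\N_0^d .
\]
To find its stationary distributions, or to check ergodicity, one first needs the closed communication classes in $\cE_0$. Following Gupta and Khammash \cite{GK}, we call them \emph{irreducible state-spaces}.

The main theorem of \cite{GK} lists them as products $C\times\N_0^{|A|}\times\{\mathbf 0\}$ with $C$ finite. It assumes that conservation relations do not couple bounded and unbounded species, and that the restricted species can be eliminated. It also assumes that every leaf of a birth-cascade tree is minimal and death-exhaustive, and that every free species is singularly-degradable. Our goal is to drop all of these hypotheses and to determine what this costs. Other criteria for irreducibility, and other classification results, can be found in \cite{PCK,XHW}.

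The strongest general results that we know come from the theory of Petri nets. Leroux \cite{Ler} characterized the states in closed classes by a formula with a universal quantifier, using finite graphs whose states are bounded by $(3dm)^{(d+2)^{2d+1}}$. The quantifier can be removed by the method of Haase et al.\ \cite{HKMMZ}. Jan\v car, Leroux and Val\r u\v sek \cite{JLV} proved a doubly exponential bound for the related notion of a live marking, and proved that structural liveness of conservative nets is EXPSPACE-complete. So the existence of some doubly exponential description is not new.

The true dependence on $d$ is another matter. The classical constructions of Lipton \cite{Lip} and of Mayr and Meyer \cite{MM} produce numbers of size $2^{2^{\Theta(d)}}$, whereas Leroux's bound has size $2^{2^{\Theta(d\log d)}}$. For the coverability problem, K\"unnemann et al.\ \cite{KMSSW} closed the same gap by removing the logarithm from the upper bound. We show that for irreducible state-spaces it cannot be removed. Our results are the following.
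\begin{itemize}
\item Theorem \ref{main} describes all irreducible state-spaces of every network, and lowers the exponent $(d+2)^{2d+1}$ to $2^{O(d)}d^{d/2}$.
\item Theorem \ref{remote}, our principal result, gives a bimolecular network whose only irreducible state-space lies at distance $2^{2^{\Omega(d\log d)}}$ from the origin. No initial state is prescribed, so the reactions alone must rule out every other candidate.
\item Theorem \ref{space} gives upper and lower bounds $d^{\Theta(d)}$ on the memory needed to count irreducible state-spaces.
\end{itemize}

Section \ref{prelim} introduces the basic concepts. The classification is in Section \ref{ident} and the extremal network in Section \ref{lower}. Section \ref{algo} treats algorithms, Section \ref{examples} gives examples, and Section \ref{concl} concludes. The three theorems are proved in the Appendix.

\section*{Notation}

We write $\|\cdot\|$ for the maximum norm, $x_I$ for the restriction of $x$ to an index set $I$, and $e_j$ for the standard basis vectors. When convenient, $\Z^F$ is identified with the vectors of $\Z^d$ supported in $F$, and likewise for $\N_0^F$ and $\R^F$. Vector inequalities are componentwise. The integer $m\ge1$ bounds all $\nu_{ik}$ and $\rho_{ik}$. A network is \emph{bimolecular} if each side of each reaction has at most two molecules.

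\section{Preliminaries}\label{prelim}

\subsection{Reachability}

Our only assumption is the standing one of \cite{GK}. It holds for mass-action kinetics.
\begin{assumption}\label{ass}
For all $k$ and $x$, we have $\lambda_k(x)>0$ if and only if $x\ge\nu_k$.
\end{assumption}
Write $x\to y$ if a possibly empty sequence of enabled reactions leads from $x$ to $y$. This relation is \emph{additive}: $x\to y$ implies $x+z\to y+z$ for $z\in\N_0^d$. A nonempty set is an irreducible state-space exactly when it is the reachable set of each of its elements.

\subsection{Projected networks and frames}

Let $I\subset\{1,\dots,d\}$ have complement $J$. The network $\cN_I$ is obtained by erasing the species in $J$ from all reactions. Its states form a graph with one edge for each enabled reaction. The \emph{displacement} of a path is the sum of the full vectors $\zeta_k\in\Z^d$ along it. A path of length $\ell$ starting at $x_I$ can be fired from $x$ if $x_j\ge m\ell$ for all $j\in J$, and it changes each coordinate by at most $m\ell$.

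\begin{definition}
A \emph{frame} is a pair $(I,Q)$, where $Q$ is a finite irreducible state-space of $\cN_I$ in which every edge lies on a closed path of displacement $\mathbf 0$.
\end{definition}

Frames are the forward-closed, structurally reversible unfoldings of \cite{Ler}. In a frame, every path has a return path of opposite displacement. Hence the displacements of closed paths at a fixed $q_0\in Q$ form a group $L\subset\Z^J$. Let $a_q$ be the displacement of a shortest path from $q_0$ to $q$. The displacements of paths from $p$ to $q$ then form the coset $a_q-a_p+L$. A \emph{short vector} is the displacement of a closed path of length at most $|Q|$. Every element of $L$ is a sum of short vectors.

\subsection{Two combinatorial tools}

The first tool is the notion of thinness from \cite{KMSSW}. Given integers $1\le t_0\le\dots\le t_{k-1}$, call $v\in\N_0^k$ \emph{thin} if, for each $i$, its $i$-th smallest entry is less than $t_{i-1}$. There are at most $k!\,t_0\cdots t_{k-1}$ thin vectors. If $v$ is not thin, then for some $i<k$ all but at most $i$ of its entries are at least $t_i$. We add one observation:
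\begin{equation}\label{anti}
\text{a set of pairwise incomparable thin vectors has at most } k!\,t_0\cdots t_{k-2}\text{ elements.}
\end{equation}
Indeed, two vectors with the same sorting permutation and the same $k-1$ smallest entries are comparable.

The second tool is the Steinitz lemma \cite{GS}. If finitely many vectors in $\R^n$ of norm at most $A$ sum to zero, they can be ordered so that every partial sum has norm at most $nA$.

\section{Identifying the irreducible state-spaces}\label{ident}

Fix a frame $(I,Q)$, and put $r=|Q|$ and $T=(3dmr)^{d+2}$. The set $\Omega=Q\times\N_0^J$ is closed under the dynamics, and
\[
\chi(y)=y-a_{y_I}+L\ \in\ \Z^d/L
\]
is constant along trajectories in $\Omega$. Define
\begin{align*}
\Omega^\circ&=\{y\in\Omega: y_j\ge T\text{ for all }j\in J\},\\
\Omega^+&=\{y\in\Omega: y\to x\text{ for some }x\in\Omega^\circ\},\\
\Omega^-&=\{y\in\Omega: x\to y\text{ for some }x\in\Omega^\circ\}.
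\end{align*}
The sets $\Omega^+$ and $\Omega^-$ take over the roles of the birth and death cascades of \cite{GK}. Finally let
\[
P=\{x\in\Omega^\circ:\chi(x)\notin\chi(\Omega^-\setminus\Omega^+)\},\qquad
\cE(x)=\{y\in\Omega^-:\chi(y)=\chi(x)\}.
\]
We call the frame \emph{small} if all entries of the states in $Q$ are less than
\[
T_*=(3dm)^{g^{d+4}},\qquad g=\lceil4\sqrt d\,\rceil .
\]

\begin{theorem}\label{main}
There is an absolute constant $\kappa$ such that the following holds, with $B=(3dm)^{\kappa^dd^{d/2}}$, for every network satisfying Assumption \ref{ass}.
\begin{itemize}
\item[(A)] For every frame and every $x\in P$, the set $\cE(x)$ is an irreducible state-space. Every irreducible state-space arises in this way from a small frame.
\item[(B)] There are at most $B$ small frames. For each of them, membership in $\Omega^\pm$ depends only on $y_I$ and the numbers $\min(y_j,B)$. The set $P$ is a Boolean combination of at most $B$ linear inequalities and congruences, with integer constants of absolute value at most $B$. All these data can be computed in time polynomial in $B$ and the input length.
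\item[(C)] For every $x_0$, exactly one of two cases occurs. Either every irreducible state-space in $\cE_0$ contains a state of norm at most $B(1+\|x_0\|)$, or there are $b,p$ with $\|b\|\le B(1+\|x_0\|)$ and $\|p\|\le B$ such that $b,b+p,b+2p,\dots$ lie in pairwise distinct irreducible state-spaces in $\cE_0$.
\end{itemize}
\end{theorem}

Apart from the bound on the frames, part (A) is a variant of Leroux's characterization. For the product sets of \cite{GK}, where $Q=C\times\{\mathbf 0\}$, it gives an exact criterion.

\begin{corollary}
Let $Q\subset\N_0^I$ be finite. Then $Q\times\N_0^J$ is an irreducible state-space if and only if $(I,Q)$ is a frame, $L=\Z^J$, and $(q,\mathbf 0)\in\Omega^+\cap\Omega^-$ for all $q\in Q$.
\end{corollary}
\begin{proof}
Suppose the product is irreducible. Every edge leaving a state of $Q$ can be fired from a state of the product with large $J$-entries, and then undone. So $(I,Q)$ is a frame, and the other two conditions are immediate. Conversely, the conditions make $\chi$ constant and give $\Omega^\pm=\Omega$ by additivity, so part (A) applies.
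\end{proof}

\section{A network whose only irreducible state-space is remote}\label{lower}

Fix an integer $s\ge7$ and set
\[
N_1=2,\qquad N_{k+1}=N_k^s,\qquad D=s+2,\qquad C=2s-1,\qquad h=(4s)^4 .
\]
We describe the network as a nondeterministic program. It works with pools of molecules of arbitrary sizes $n_1,\dots,n_{s-1}$, which it cannot change, and with debts, which it can always increase. If $(n_1,\dots,n_{s-1})$ is lexicographically smaller than $(N_1,\dots,N_{s-1})$, an increase of the debts cannot be undone. If it is larger, the debts can be reduced so far that the program gets stuck. Only the exact sizes will allow an irreducible state-space.

Bounding loops by complementary counters goes back to \cite{Lip}, and certifying through a balance that loops were maximal is an idea used in \cite{CLLLM}. Here all levels share one register of $D$ species, so each $s$-th power costs only $O(1)$ new species.

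\subsection{Currencies, pools and sweeps}

There are $3s+2$ \emph{currencies} $\cz_1,\dots,\cz_D$, $\ca_1,\dots,\ca_s$, $\cb_1,\dots,\cb_s$, and we write $\cy=\cb_1$. Their molecules represent debt. To \emph{pay} a currency is to create one molecule of it, and to \emph{earn} it is to destroy one. An earning may always be skipped. We regard the currencies as a basis of $\Z^{3s+2}$. The \emph{gain} of an execution is the vector of earnings minus payments.

For $k<s$, \emph{pool} $k$ consists of five species: four \emph{active} forms, which carry two binary flags, and one \emph{bound} form. Their total count is $n_k$. Pool $s$ consists of the molecules of $\cy$. These also carry two flags, are created with both flags down, and may be destroyed in any form.

A \emph{sweep} of pool $k$ uses one of the two flags. It is opened by paying $\cb_k$ and lowering this flag on any number of molecules. Each subsequent \emph{tick} raises the flag on one molecule and earns $\ca_k$. The \emph{length} of the sweep is its number of ticks. It is chosen nondeterministically and is at most $n_k$ when $k<s$. A sweep is \emph{full} if its length is $N_k$. If no earning is skipped, a full sweep gains
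\[
\omega_k=N_k\ca_k-\cb_k .
\]

\subsection{The program}

For $1\le k<s$ and $1\le i\le D$ define vectors
\[
u^1_i=\cz_i,\qquad u^k_0=\ca_{k+1},\qquad u^{k+1}_i=u^k_i-N_ku^k_{i-1}.
\]
Telescoping gives
\begin{equation}\label{tele}
u^k_i=N_k^i\,\ca_{k+1}+\sum_{j=0}^{i-1}N_k^j\,u^{k+1}_{i-j}.
\end{equation}
The procedure $\Add(\pm,k,i)$ is meant to gain $\pm u^k_i$. If $i=0$ or $k=1$, it earns (for $+$) or pays (for $-$) the currency $u^k_i$. For $i\ge1$, the procedure $\Add(\pm,k+1,i)$ first calls $\Add(\pm,k,i)$. It then makes one sweep of pool $k$, calling $\Add(\mp,k,i-1)$ after each tick. Thus $\Add(\pm,k,i)$ sweeps only pools below $k$.

The program has a \emph{home} line. From there it may start any of the following routines, each of which ends at home.
\begin{description}
\item[Housekeeping.] Do one of the following: lower a flag; pay any currency; earn any currency and pay $\cy$; make a bound molecule active and pay $\cy$ exactly $h$ times.
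\item[Bind$_k$, $k<s$.] Make an active molecule of pool $k$ bound. Then destroy $h$ currency molecules of any kinds, one by one. These steps cannot be skipped.
\item[Idle$_k$, $k\le s$.] Make one sweep of pool $k$.
\item[Buy$_k$, $k\le s$.] Pay $\ca_k$ and call $\Add(+,k,i)$ for any $1\le i\le D$.
\item[Sell$_k$, $k<s$.] Make one sweep of pool $k$, call $\Add(-,k,D)$, and earn $\ca_k$.
\item[Audit$_1$.] Earn $\cb_1$ and pay $\ca_1$ twice.
\item[Audit$_{k+1}$, $1\le k<s$.] First repeat $C$ times: earn $\cb_{k+1}$ and call $\Add(-,k,s)$. Then run phases $j=0,\dots,s-1$. Phase $j$ has $c_j$ rounds, where $c_0=1$ and the other $c_j$ are chosen nondeterministically. Each round calls $\Add(+,k+1,s-j)$ exactly $C$ times.

For $0\le j\le s-2$, phases $j$ and $j+1$ are linked by two sweeps $\alpha_j,\beta_j$ of pool $k+1$, on the first and second flag respectively:
\begin{itemize}
\item $\alpha_j$ is opened at the start of phase $j$. Each round of this phase ends with a sweep of pool $k$, every tick of which is made jointly with a tick of $\alpha_j$.
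\item Between the two phases, $\beta_j$ is opened and ticked jointly with $\alpha_j$ some number $r_j$ of times. Then $\alpha_j$ is closed.
\item Each round of phase $j+1$ begins with one tick of $\beta_j$, which is closed at the end of that phase.
\end{itemize}
\end{description}
The \emph{own} sweeps of Audit$_{k+1}$ are those made outside calls of $\Add$. If they are all full, then $N_kc_j+r_j=N_{k+1}=r_j+c_{j+1}$, and so
\begin{equation}\label{rounds}
c_j=N_k^j\qquad(0\le j<s).
\end{equation}
Conversely, these values of $c_j$ allow all own sweeps to be full, with $r_j=N_{k+1}-N_k^{j+1}\ge0$.

\subsection{Realization by bimolecular reactions}

The program can be written with $O(s)$ lines and with finite variables whose ranges have total size $O(s)$. To see this, use one copy of $\Add$ for each $k$. The sign and the index $i$ are global variables, changed before a nested call and restored afterwards. Each copy is called from a bounded number of lines, so its return address has bounded range. The copy for $k=1$ and Housekeeping have $O(s)$ lines, and every other copy or routine has $O(1)$ lines. Counting phases, and counting to $C$ or $h$, takes $O(1)$ shared variables of range $O(s)$. Every routine initializes the variables that it uses.

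Represent each variable, including the current line, by one molecule, with one species for each value. Each instruction involves the line molecule and at most one other molecule on either side, so it is a set of bimolecular reactions. A joint tick raises the first flag, and then either raises the second or cancels the tick by lowering the first again. Loops of nondeterministic length may be left before any iteration. Hence every routine except Bind can always be completed.

We make three further additions.
\begin{enumerate}
\item A species $W$ with the reaction $\emptyset\to W$, and a routine \textbf{Reset}. It sets the variables other than the line to default values one by one, destroys any number of molecules of $W$, and returns home.
\item The reactions $X+X'\to\emptyset$ for all species $X,X'$, equal or not, that belong to the same variable.
\item The reactions $2X_0\to Y$ for every species $Y$, where $X_0$ is the home line.
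\end{enumerate}
Together with $2X_0\to\emptyset$, the last reactions make the stoichiometry vectors span the whole space. The resulting network has $O(s)$ species and yields our principal result.

\begin{theorem}\label{remote}
There is a constant $c>0$ with the following property. For every sufficiently large $d$, some bimolecular network with $d$ species and no conservation relation has exactly one irreducible state-space, and every state in it contains at least $2^{d^{cd}}$ molecules.
\end{theorem}

Here $\cE_0=\N_0^d$ for $x_0=\mathbf 0$. So for every fixed $m\ge2$, the least $B$ for which Theorem \ref{main}(C) holds satisfies $\log\log B=\Theta(d\log d)$.

\section{Algorithms}\label{algo}

Theorem \ref{main} leads to the following procedure.
\begin{enumerate}
\item For each $I$, find the irreducible state-spaces of $\cN_I$ inside $[0,T_*)^I$, and keep those that are frames.
\item For each frame, compute the short vectors and the sets $\Omega^\pm$.
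\item Compute $P$, and output the family of sets $\cE(x)$ with $x\in P\cap\cE_0$.
\end{enumerate}
All path searches have bounded length, by Lemmas \ref{bulk} and \ref{cover}. Step 3 is carried out in Lemma \ref{qe}. If only the number of irreducible state-spaces is wanted, these data need not be stored.

\begin{theorem}\label{space}
Let a network and $x_0$ be given by an input of length $n$.
\begin{itemize}
\item[(A)] The number of irreducible state-spaces in $\cE_0$, possibly infinite, can be computed in space $d^{O(d)}n^{O(1)}$.
\item[(B)] For some $c>0$, no algorithm using space $d^{cd}n^{O(1)}$ distinguishes networks with no irreducible state-space from those with exactly one. This holds even for bimolecular networks without conservation relations.
\end{itemize}
Both existence and uniqueness of an irreducible state-space in $\cE_0$ are EXPSPACE-complete.
\end{theorem}

\section{Examples}\label{examples}

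In the network $\emptyset\to2\mathbf S\to\emptyset$, discussed in \cite{GK}, the species is not singularly-degradable. The frame with $I=\emptyset$ has $L=2\Z$ and $\Omega^\pm=\N_0$. It yields the even and the odd numbers.

Next consider
\[
2\mathbf S_1+\mathbf S_2\longrightarrow3\mathbf S_1+2\mathbf S_2,\qquad \mathbf S_1+2\mathbf S_2\longrightarrow\mathbf S_2 .
\]
For $I=\emptyset$ we have $L=\Z(1,1)$, $\Omega^+=\{y\ge(2,1)\}$ and $\Omega^-=\{y\ge(0,1)\}$. On $\Omega^-\setminus\Omega^+$ the invariant $y_1-y_2$ takes exactly the nonpositive values. Hence $P=\{x\in\Omega^\circ:x_1>x_2\}$, and this frame yields the half-lines $\{(j+n,n):n\ge1\}$ for $j\ge1$. Each omits the endpoint $(j,0)$ of its compatibility class, so it is not of the form found in \cite{GK}. The remaining irreducible state-spaces are the absorbing states.

\section{Conclusion}\label{concl}

The irreducible state-spaces of every network satisfying Assumption \ref{ass} have an explicit description. In the worst case its constants have size $2^{d^{\Theta(d)}}$, already for bimolecular networks with a single irreducible state-space. An efficient method must therefore restrict the network, as \cite{GK} does. We have not determined the constant in the exponent $\Theta(d)$, which our bounds place between some $c>0$ and $1/2$. Positive recurrence on the sets found here depends on the rates and has to be checked separately.

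\appendix
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}
\section*{Appendix: Proofs of Theorems \ref{main}, \ref{remote} and \ref{space}}

\subsection*{The classification}

For a frame, put $\delta=(drm)^d$ and $V=\mathrm{span}\,L$, and fix short vectors $v_1,\dots,v_\varrho$ forming a basis of $V$. Short vectors have norm at most $rm$, so every minor of a matrix of short vectors has absolute value at most $\delta$. The first lemma is due to Leroux \cite{Ler}, with different constants.

\begin{lemma}\label{bulk}
If $x,y\in\Omega^\circ$ and $\chi(x)=\chi(y)$, then $x\to y$ in at most $T^4(1+\|y-x\|)$ steps.
\end{lemma}
\begin{proof}
Let $v\in L$ with $\|v\|\le r^2m$. Since $-v$ is a sum of short vectors, Carath\'eodory's theorem and Cramer's rule give a relation
\[
\gamma v+\textstyle\sum_i\gamma_iv_i'=\mathbf 0
\]
with at most $d$ short vectors $v'_i$ and with integers $1\le\gamma\le\delta$, $0\le\gamma_i\le r\delta$.

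Apply this to a closed path of length at most $r^2$ that visits all of $Q$. Repeating it $\gamma$ times and inserting the short closed paths gives a closed path through all of $Q$, with displacement $\mathbf 0$ and length at most $(d+1)r^2\delta$. Now apply the relation to a short vector $v$, and insert the corresponding closed paths into the one just built. We find that both $v$ and $-v=(\gamma-1)v+\sum\gamma_iv'_i$ are displacements of closed paths through all of $Q$, of length at most $\ell=2(d+1)r^2\delta$.

Fire from $x$ a shortest path from $x_I$ to $y_I$, reaching $x'$. Then $y-x'\in L$. The group generated by $v_1,\dots,v_\varrho$ has index at most $\delta$ in $L$. So $y-x'$ is a sum of fewer than $\delta$ short vectors and an integer combination of the $v_i$. By Cramer's rule, it is a sum of at most
\[
\delta+d\delta(\|y-x\|+rm+\delta rm)\le T^2(1+\|y-x\|)
\]
short vectors and their negatives. Subtract their mean from these summands and apply the Steinitz lemma. This orders them so that the successive points stay within $2drm$ of the segment from $x'$ to $y$. The $J$-entries of these points are at least $T-(2d+1)rm\ge m\ell$. Hence the corresponding closed paths can be fired in turn. The length bound follows from $r,\ell\le T$.
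\end{proof}

\begin{lemma}\label{small}
Every irreducible state-space $\cE$ meets the set $\Omega^\circ$ of some small frame.
\end{lemma}
\begin{proof}
Put $T_{-1}=1$ and, for $0\le k\le d$,
\[
r_k=d!\prod_{0\le i\le k-2}T_i,\qquad T_k=T_{k-1}(3dm\,r_k)^{d+2}.
\]
Induction gives $\log_{3dm}T_k\le g^{k+4}$, because $g^2\ge16d$ implies
\[
g^{k+3}+(d+2)\big(1+d+\tfrac43g^{k+2}\big)\le g^{k+4}.
\]
Thus $T_d\le T_*$.

Choose $I$ of least size $k$ such that some $x\in\cE$ has $x_j\ge T_k$ for all $j\notin I$. The full index set qualifies, so $I$ exists. Let $Q$ be the reachable set of $x_I$ in $\cN_I$. At most $\ell=r_kT_{k-1}$ vectors in $\N_0^I$ are thin with respect to $T_0,\dots,T_{k-1}$, and $T_k\ge T_{k-1}+m\ell$.

Suppose $Q$ contains a vector that is not thin. A shortest path from $x_I$ to such a vector has length at most $\ell$, so it can be fired from $x$. It leads to a state of $\cE$ in which, for some $i<k$, all but at most $i$ entries are at least $T_i$. This contradicts the choice of $I$. So all of $Q$ is thin and $|Q|\le\ell$.

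Every edge in $Q$ therefore ends a path of length at most $\ell$ from $x_I$. Fire this path from $x$, and return to $x$ inside $\cE$. Projecting to $I$ shows that the edge lies on a closed path through $x_I$ of displacement $\mathbf 0$. Hence $(I,Q)$ is a small frame.

If $p\le q$ were distinct states of $Q$, then $p\to q$ and additivity would make $Q$ infinite. So \eqref{anti} gives the better bound $|Q|\le r_k$. Consequently $T_k\ge T$, and $x\in\Omega^\circ$.
\end{proof}

The next proof is Rackoff's argument \cite{Rac}, as refined in \cite{KMSSW}.

\begin{lemma}\label{cover}
Let $R=T^{2^d}$. Membership of $y$ in $\Omega^+$ or $\Omega^-$ is witnessed by a path of length at most $R$, and depends only on $y_I$ and the numbers $\min(y_j,R)$.
\end{lemma}
\begin{proof}
Set $\ell_0=0$, $R_k=T+m\ell_k$ and $\ell_k=\ell_{k-1}+r\,d!\,R_0\cdots R_{k-1}$. Since $T\ge2mr\,d!$, we have $R_k\le TR_0\cdots R_{k-1}$, and so $R_k\le T^{2^k}$.

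Let $F\subset J$ have size $k$, and keep only the species in $I\cup F$. We claim that if a path over $Q$ makes all entries in $F$ at least $T$, then so does a path of length at most $\ell_k$ from the same state. This is trivial for $k=0$. For $k>0$ take a shortest such path. It has at most $r\,d!\,R_0\cdots R_{k-1}$ states whose $F$-part is thin with respect to $R_0,\dots,R_{k-1}$. At the first other state, if there is one, the entries of $F$ outside some $F'\subset F$ of size $i<k$ are at least $R_i$. By induction, the goal for $F'$ can be reached from there in at most $\ell_i$ steps. The other entries allow these steps and remain at least $T$. This proves the claim.

For $F=J$ we obtain a path that is still a witness when entries of size at least $R$ are replaced by other such entries. This settles $\Omega^+$. For $\Omega^-$, use the same argument with the edges of $Q$ reversed and with $\nu_k,\rho_k$ exchanged.
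\end{proof}

Call a quantity \emph{moderate} if it is at most $T_*^{2^{O(d)}}$ in absolute value, with an absolute implied constant. For a small frame, $r$, $T$, $\delta$ and $R$ are moderate. Let $\mu$ be the product of the absolute values of all nonzero minors of the matrix $(v_1,\dots,v_\varrho)$. Then $\mu\le\delta^{4^d}$ is moderate. Any completion of the $v_i$ to a basis of $\R^d$ by standard basis vectors has determinant dividing $\mu$. So Cramer's rule gives, for every index set $F$,
\begin{equation}\label{torsion}
z\in\Z^d\cap(V+\R^F)\quad\Longrightarrow\quad\mu z\in L+\Z^F .
\end{equation}

\begin{lemma}\label{qe}
For a small frame, $P$ is a Boolean combination of conditions on $x$ modulo $\mu$ and of moderately many linear inequalities with moderate integer constants. Moreover, for each $x\in\Omega^\circ\setminus P$ there is $y\in\Omega^-\setminus\Omega^+$ with $\chi(y)=\chi(x)$ and with $\|y\|/(1+\|x\|)$ moderate.
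\end{lemma}
\begin{proof}
By Lemma \ref{cover}, $\Omega^-\setminus\Omega^+$ is a union of sets $b+\N_0^F$ with $F\subset J$ and $\|b\|$ moderate.

Call $F'$ \emph{independent} if $V\cap\R^{F'}=\{\mathbf 0\}$. If it is not, Cramer's rule gives a nonzero $v\in L$ supported in $F'$ with $\|v\|\le\Delta:=drm\delta$. Given $f\in\N_0^F$, let $f'$ be the lexicographically least element of $(f+L)\cap\N_0^F$. The set $\{j:f'_j\ge\Delta\}$ is independent, since otherwise one of $f'\pm v$ would be a smaller element. Absorb the other entries of $f'$ into $b$. This shows that $\chi(\Omega^-\setminus\Omega^+)$ is the union of moderately many sets $\chi(b+\N_0^F)$, where $b+\N_0^F\subset\Omega^-\setminus\Omega^+$, the norm $\|b\|$ is moderate, and $F$ is independent.

For such a set, $\chi(x)\in\chi(b+\N_0^F)$ means that $z=x-a_{x_I}-b+a_{b_I}$ lies in $L+\N_0^F$. Complete the $v_i$ and the $e_j$, $j\in F$, to a basis of $\R^d$ by vectors $e_j$, $j\in G$. Let $w_j(z)$ be $\mu$ times the coefficient of $e_j$ in $z$ in this basis. These linear forms have moderate integer coefficients. By \eqref{torsion}, $z\in L+\N_0^F$ if and only if
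\[
w_j(z)\ge0\ \ (j\in F),\qquad w_j(z)=0\ \ (j\in G),\qquad z\in L+\Z^F+\mu\Z^d .
\]
Treating each value of $x_I$ separately gives the first assertion. For the second, take $y=b+\sum_{j\in F}\mu^{-1}w_j(z)e_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(A) Let $x\in\Omega^\circ$. Every state reachable from $x$ lies in $\cE(x)$. Conversely, each $y\in\cE(x)$ is reachable from some $x'\in\Omega^\circ$ with $\chi(x')=\chi(x)$, and $x\to x'$ by Lemma \ref{bulk}. So $\cE(x)$ is the reachable set of $x$. By the same lemma, a state of $\cE(x)$ leads back to $x$ exactly when it lies in $\Omega^+$. Thus $\cE(x)$ is irreducible exactly when $x\in P$. Lemma \ref{small} completes the proof of (A).

(B) For fixed $I$, distinct sets $Q$ are disjoint, so there are at most $(2T_*)^d$ small frames. The bounds follow from Lemmas \ref{cover} and \ref{qe}, since $g^{d+4}=2^{O(d)}d^{d/2}$. By Lemma \ref{bulk}, each edge of a small frame lies on a closed path of displacement $\mathbf 0$ and moderate length. Hence frames, short vectors and $\Omega^\pm$ are found by searches in graphs of moderate size. The congruence conditions are found by a search in $(\Z/\mu\Z)^d$.

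(C) By Cramer's rule, $\cE_0$ is given by equations $\Gamma^Ty=\Gamma^Tx_0$ with a moderate integer matrix $\Gamma$. Take a small frame and $x\in P\cap\cE_0$. Consider the polyhedron defined by these equations, by $y\ge\mathbf 0$ and $y_I=x_I$, and by each inequality of Lemma \ref{qe} or its integer negation, whichever $x$ satisfies. Its vertices have norm at most a moderate multiple of $1+\|x_0\|$, and its extreme rays have moderate integer generators.

Write $x=v+\sum_i\xi_if_i$, where $v$ is a convex combination of vertices, $\xi_i\ge0$, and the $f_i$ are at most $d$ such generators. Put $p_i=\mu f_i$ and $b=x-\sum_i\lfloor\xi_i/\mu\rfloor p_i$. For large enough $\kappa$ we have $\|b\|\le B(1+\|x_0\|)$ and $\|p_i\|\le B$. All points of $b+\sum_i\N_0p_i$ lie in the polyhedron and are congruent to $x$ modulo $\mu$. So they lie in $P\cap\cE_0$.

If some $p_i\notin V$, the values $\chi(b+jp_i)$, $j\in\N_0$, are distinct, and the second case of (C) holds. Otherwise all $p_i\in L$ by \eqref{torsion}, so $\cE(x)=\cE(b)$. If this happens for all small frames and all $x$, the first case holds. The cases are exclusive, since the first allows only finitely many irreducible state-spaces.
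\end{proof}

\subsection*{The lower bound}

We return to the network of Section \ref{lower}. The next two lemmas concern executions that start at home with one molecule for each variable.

For $1\le t\le s$ we define \emph{prices cut at level $t$}. Put $\tau_t=1$, $\tau_k=0$ for $k>t$, and $p^k_i=0$ for $k\ge t$. For $k=t-1,\dots,1$ put
\[
p^k_0=\tau_{k+1},\qquad p^k_i=N_kp^k_{i-1}+p^{k+1}_i\quad(1\le i\le D),\qquad\tau_k=p^k_D .
\]
Let $\pi$ be the linear form with $\pi(\cz_i)=p^1_i$, $\pi(\ca_k)=\tau_k$ and $\pi(\cb_k)=N_k\tau_k$. Induction on $k$ gives $\pi(u^k_i)=p^k_i$. The recursion also gives
\begin{equation}\label{prices}
0\le p^k_i\le N_k^{i-D}\tau_k,\qquad \tau_{k+1}\le N_{k+1}\tau_{k+1}\le\tau_k .
\end{equation}
In particular $\pi(\cy)>0$, and every currency has price in $[0,\pi(\cy)]$. Let $\Phi$ be the total price of all currency molecules present, plus $h\pi(\cy)$ for each bound molecule.

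\begin{lemma}\label{noprofit}
Consider a completed routine in which, for all $k\le t$, every sweep of pool $k$ has length at most $N_k$. If $t<s$, assume also that every sweep of pool $t$ has length less than $N_t$. Then the routine does not decrease $\Phi$.
\end{lemma}
\begin{proof}
This is clear for Housekeeping, Bind and Reset. For the other routines we show that the gain has price at most $0$. We may assume that no earning is skipped. A sweep of pool $k$ of length $\ell$ contributes $(\ell-N_k)\tau_k\le0$.

We first claim that the gain of $\Add(\pm,k,i)$ has price at most $\pm p^k_i$. This is clear if $k=1$ or $i=0$. By induction, the price for $\Add(\pm,k+1,i)$ is at most
\[
\pm p^k_i-N_k\tau_k+\ell\,(\tau_k\mp p^k_{i-1}).
\]
The bracket is nonnegative by \eqref{prices}, and it is zero if $k>t$. So we may replace $\ell$ by $N_k$, which gives $\pm p^{k+1}_i$.

Idle, Buy and Audit$_1$ are now immediate. So is Sell$_k$ for $k\ne t$, because then $\tau_k=p^k_D$. The routine Sell$_t$ exists only if $t<s$. Its sweep then contributes at most $-\tau_t$, which offsets the final earning.

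By \eqref{tele}, the price for Audit$_{k+1}$ is at most
\[
C\sum_{j=0}^{s-1}(c_j-N_k^j)\,p^{k+1}_{s-j}+\sigma,
\]
where $\sigma\le0$ is the contribution of its own sweeps. The first term vanishes if $k+1\ge t$. By \eqref{rounds} it also vanishes if all own sweeps are full. In the remaining case some own sweep is too short, so $\sigma\le-\tau_{k+1}$. We also have $c_j\le N_{k+1}$, and $p^{k+1}_{s-j}\le N_{k+1}^{-2}\tau_{k+1}$ by \eqref{prices}. The first term is therefore at most $Cs\,\tau_{k+1}/N_{k+1}$. This is at most $\tau_{k+1}$, since $Cs\le2^s\le N_{k+1}$.
\end{proof}

\begin{lemma}\label{profit}
Let $t\le s$ and $H_t=30s^3N_t$. Suppose that $n_k\ge N_k$ for $k<t$, and that $n_t>N_t$ if $t<s$. From any home state one can reach a home state with no bound molecule and exactly $H_t$ molecules of every currency.
\end{lemma}
\begin{proof}
Housekeeping leads to a state with no bound molecule, at least $H_t$ molecules of $\cy$, and exactly $H_t$ of every other currency. It suffices to show that from every such state one can execute routines, other than Bind, with total gain $\cy$.

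\emph{Choice of routines.} Call an execution \emph{honest} if all its sweeps are full and no earning is skipped. Let $M$ be the additive monoid generated by the gains of honest executions of Idle, Buy, Sell and Audit with index at most $t$, and by the gain $\omega_t+\ca_t$ of Idle$_t$ with length $N_t+1$.

An honest $\Add(\pm,k,i)$ gains $\pm u^k_i$ plus a sum of vectors $\omega_j$ with $j<k$. Audit$_1$ gains $-\omega_1$. An honest Audit$_{k+1}$ has $C-1$ sweeps of pool $k+1$. By \eqref{tele} and \eqref{rounds} it gains
\[
-C\omega_{k+1}+(C-1)\omega_{k+1}=-\omega_{k+1}
\]
plus a sum of vectors $\omega_j$ with $j\le k$. By induction $-\omega_k\in M$ for all $k\le t$, and hence $\ca_t\in M$.

Suppose $\ca_{k+1}\in M$ with $1\le k<t$. Then Buy$_{k+1}$ gives $u^{k+1}_i\in M$ for $1\le i\le D$. So $u^k_D\in M$ by \eqref{tele}, and Sell$_k$ gives $\ca_k\in M$. Finally $\cy=2\ca_1-\omega_1\in M$. Fix a finite list of executions with total gain $\cy$.

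\emph{Their sizes.} Let $\ell^k_i$ count the payments and earnings in an honest $\Add(\pm,k,i)$. Then
\[
\ell^k_0=\ell^1_i=1,\qquad \ell^{k+1}_i=\ell^k_i+1+N_k(1+\ell^k_{i-1}).
\]
Induction gives $\ell^k_i+1\le N_k$, and then $\ell^{k+1}_i\le3N_k^i$ for $i\ge1$. An honest Audit$_{k+1}$ therefore makes at most
\[
CN_k+3CsN_{k+1}+sN_{k+1}+4sN_{k+1}\le7s^2N_{k+1}
\]
payments and earnings. The four terms account for its first step, the calls in its rounds, and its own sweeps of pools $k$ and $k+1$. The other routines are shorter, so every execution in our list makes at most $7s^2N_t$ payments and earnings.

\emph{Their order.} Apply the Steinitz lemma, in dimension $3s+2\le4s$, to the gains together with $-\cy$. Then delete the extra vector. In the resulting order, every currency count stays within
\[
28s^3N_t+1+7s^2N_t<H_t-N_t
\]
of its initial value, and so remains larger than $N_t$. Thus all earnings are possible. All sweeps are possible too, by the hypotheses on the $n_k$ and, when $t=s$, because there are always more than $N_s$ molecules of $\cy$.
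\end{proof}

\begin{proof}[Proof of Theorem \ref{remote}]
Let $\cE$ be an irreducible state-space. It contains no \emph{stuck} state, meaning a state from which only $\emptyset\to W$ can ever fire.

\emph{The variables.} No reaction increases the number of line molecules, so this number is constant on $\cE$. By addition 2 it is at most one. The reactions of addition 3 are therefore disabled, and the same argument applies to every other variable. Since $W$ can be created, it must also be destroyed somewhere in $\cE$. So $\cE$ contains a state at the last line of Reset, and hence a home state. If a variable had no molecule, starting Reset would lead to a stuck state. Thus each variable has exactly one molecule, and $n_1,\dots,n_{s-1}$ are constant on $\cE$.

\emph{The pool sizes.} Suppose that $t<s$ is the first index with $n_t\ne N_t$. If $n_t<N_t$, then by Lemma \ref{noprofit} $\Phi$ never decreases between home states. Paying $\cy$ increases it strictly, which contradicts irreducibility. If $n_t>N_t$, Lemma \ref{profit} leads to a home state with no bound molecule and
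\[
(3s+2)H_t<hN_t
\]
currency molecules. Then $N_t$ successive calls of Bind$_t$ cannot all be completed, and we reach a stuck state. Hence $n_k=N_k$ for all $k<s$.

\emph{Uniqueness.} Take any home state with these pool sizes and one molecule for each variable. Apply Lemma \ref{profit} with $t=s$, lower all flags, and call Reset to remove all of $W$. This always leads to the same state $x^*$. So $x^*\in\cE$, and there is at most one irreducible state-space.

\emph{Existence.} Use prices cut at level $s$. We claim that every home state reachable from $x^*$ satisfies
\[
\Phi\ge N_s\,\pi(\cy).
\]
This holds at $x^*$. By Lemma \ref{noprofit} it is preserved by any routine with no sweep of pool $s$ longer than $N_s$. A routine with such a sweep is Idle$_s$ or Audit$_s$, and neither destroys $\cy$. It therefore ends with more than $N_s$ molecules of $\cy$, and the claim holds again.

Each such home state thus has at least $N_s-h\sum_{k<s}N_k$ currency molecules. This is at least $h$, because $1+\sum_{k<s}N_k\le2N_{s-1}$ and $N_s/N_{s-1}\ge2^{s^2}\ge2h$. So Bind can always be completed. Every state reachable from $x^*$ therefore leads to a home state, and from there to $x^*$. Hence the reachable set of $x^*$ is irreducible.

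All its states have $N_{s-1}=2^{s^{s-2}}$ molecules in pool $s-1$. The network has at most $\kappa's$ species for an absolute constant $\kappa'$. Given $d$, take $s=\lfloor d/\kappa'\rfloor$, and fill up with species whose only reaction is degradation.
\end{proof}

\subsection*{The space bounds}

\begin{proof}[Proof of Theorem \ref{space}]
(A) Put $B'=\lceil B\rceil(1+\|x_0\|)$ and $A=(B'+1)^d$. Count the distinct sets $\cE(x)$ over all small frames and all $x\in P\cap\cE_0$ with $\|x\|\le(A+1)B'$. By the proof of Theorem \ref{main}(C), this count is exact and at most $A$ in the finite case. It exceeds $A$ in the infinite case.

Represent a frame by $I$ and one state of $Q$. By Lemmas \ref{bulk} and \ref{cover}, the following reduce to enumerations and to searches for paths of bounded length: membership in $Q$, the value of $r$, being a small frame, the equality $\chi(x)=\chi(y)$, and membership in $\Omega^\pm$. Lemma \ref{qe} does the same for membership in $P$. Two of the sets counted coincide exactly when the representative of one lies in the other, so each can be counted at its first occurrence. All states and path lengths involved have $d^{O(d)}n^{O(1)}$ bits, and the enumerations are nested to bounded depth. Savitch's theorem gives (A).

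(B) Let $\mathcal L$ be a language decidable in space $l^l$ on words of length $l$. For such a word $w$, take $s=l+s_0$ with a large constant $s_0$, and put $N=N_{s-2}$. A Turing machine using space $S$ is simulated by a three-counter machine with counters at most $2^{O(S)}$ \cite{FMR}. We can thus construct a deterministic, halting three-counter machine with $O(s)$ instructions that starts from zero, keeps its counters below $N$, and accepts exactly when $w\in\mathcal L$. It makes $O(sN^3)$ steps.

Give the active molecules of pool $s-2$ six flags, two for each counter, and add a routine \textbf{Test}. It represents each counter by the current length of an open sweep $\alpha$. An increment is one tick. At a conditional decrement, Test guesses a branch. It opens a sweep $\beta$ on the counter's other flag, ticks $\alpha$ and $\beta$ jointly any number of times, and replaces $\alpha$ by a new sweep.
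\begin{itemize}
\item In the zero branch it then closes $\beta$.
\item In the decrement branch it ticks $\beta$ once alone, ticks it jointly with the new sweep any number of times, and closes it.
\end{itemize}
If $\beta$ and the old $\alpha$ are both full, the guess and the new value are correct. On reaching acceptance, Test ticks the open sweeps any number of times, makes one sweep of pool $s-1$, and earns a reward $\ca_{s-1}$. It may return home without the reward at any point. The network still has $O(s)$ species and is constructed in polynomial time.

Lemma \ref{noprofit} remains true for $t<s$. Indeed, the reward has price $0$ if $t<s-1$, and it is offset by the last sweep if $t=s-1$. So every irreducible state-space still has $n_k=N_k$ for all $k<s$.

Suppose $w\notin\mathcal L$. Then the reward requires a sweep of pool $s-2$ that is not full. For $t=s$ this loses at least $\tau_{s-2}\ge\tau_{s-1}$, so Lemma \ref{noprofit} holds in this case too. The proof of Theorem \ref{remote} gives exactly one irreducible state-space.

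Suppose $w\in\mathcal L$. An honest Test gains $\ca_{s-1}+\omega_{s-1}$ plus a nonnegative multiple of $\omega_{s-2}$. It makes $O(sN^4)+N_{s-1}\le7s^2N_{s-1}$ payments and earnings. It can therefore replace the long sweep in the proof of Lemma \ref{profit} for $t=s-1$, whose conclusion now holds with $n_{s-1}=N_{s-1}$. Repeating Bind$_{s-1}$ then leads to a stuck state, so there is no irreducible state-space.

By the space hierarchy theorem, we may choose $\mathcal L$ not decidable in space $O(l^{l/2})$. Since $d=O(l)$, part (B) follows. Every language in EXPSPACE reduces by padding to one decidable in space $l^l$, and EXPSPACE is closed under complement. Together with (A), this proves the last assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{GK} A. Gupta and M. Khammash. Computational identification of irreducible state-spaces for stochastic reaction networks. \emph{SIAM J. Appl. Dyn. Syst.} 17, 2018. arXiv:1505.06594.
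\bibitem{PCK} L. Paulev\'e, G. Craciun and H. Koeppl. Dynamical properties of discrete reaction networks. \emph{J. Math. Biol.} 69, 2014.
\bibitem{XHW} C. Xu, M. C. Hansen and C. Wiuf. Structural classification of continuous time Markov chains with applications. arXiv:2006.09802.
\bibitem{Ler} J. Leroux. Compiling Petri net mutual reachability in Presburger. arXiv:2210.09931.
\bibitem{HKMMZ} C. Haase, S. N. Krishna, K. Madnani, O. S. Mishra and G. Zetzsche. An efficient quantifier elimination procedure for Presburger arithmetic. \emph{ICALP}, 2024.
\bibitem{JLV} P. Jan\v car, J. Leroux and J. Val\r u\v sek. Structural liveness of conservative Petri nets. \emph{Log. Methods Comput. Sci.} 22(4), 2026.
\bibitem{Lip} R. J. Lipton. The reachability problem requires exponential space. Technical report, Yale University, 1976.
\bibitem{MM} E. W. Mayr and A. R. Meyer. The complexity of the word problems for commutative semigroups and polynomial ideals. \emph{Adv. Math.} 46, 1982.
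\bibitem{KMSSW} M. K\"unnemann, F. Mazowiecki, L. Sch\"utze, H. Sinclair-Banks and K. W\c egrzycki. Coverability in VASS revisited: improving Rackoff's bound to obtain conditional optimality. \emph{ICALP}, 2023.
\bibitem{GS} V. S. Grinberg and S. V. Sevast'yanov. Value of the Steinitz constant. \emph{Funct. Anal. Appl.} 14, 1980.
\bibitem{CLLLM} W. Czerwi\'nski, S. Lasota, R. Lazi\'c, J. Leroux and F. Mazowiecki. The reachability problem for Petri nets is not elementary. \emph{J. ACM} 68, 2021.
\bibitem{Rac} C. Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theoret. Comput. Sci.} 6, 1978.
\bibitem{FMR} P. C. Fischer, A. R. Meyer and A. L. Rosenberg. Counter machines and counter languages. \emph{Math. Systems Theory} 2, 1968.
\end{thebibliography}
\end{document}
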